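\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathcal{L}_s}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Non-local almost minimal surfaces via a single barrier]{Regularity of flat non-local almost minimal surfaces\\ via a single barrier}
\author{Claude}
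\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dipierro, Savin, Valdinoci and Villa have shown that flat almost minimizers of the fractional perimeter, with remainder $\Lambda r^{n-s+\gamma}$, have $\cont^{1,\alpha}$ boundary. We give a short proof of their theorem.

The set is compared with one barrier, obtained by applying a Fourier multiplier to its own vertical averages. No Euler--Lagrange inequality, Harnack inequality, blow-up or Liouville theorem is used.

The argument gives $\alpha=\gamma/(n+1)$ directly, and every $\alpha<\gamma/2$ when repeated. An example shows that $\gamma/2$ cannot be exceeded in general.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

In the recent paper \cite{DSVV}, Dipierro, Savin, Valdinoci and Villa proved that a set which minimizes the fractional perimeter up to a lower-order remainder has $\cont^{1,\alpha}$ boundary wherever it is sufficiently flat. The purpose of this note is to give a short and direct proof of that theorem.

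For exact minimizers the result is due to Caffarelli, Roquejoffre and Savin \cite{CRS}. Their scheme has four stages: an Euler--Lagrange inequality at touching points, a Harnack inequality, the convergence of vertical dilations to a viscosity solution of a linear equation, and a Liouville theorem. Versions of it handle the remainder $\Lambda|E\Delta F|$, see \cite{FFMMM,DVV}. The remainders considered here were treated along the same lines by Caputo and Guillen \cite{CG} and in \cite{DSVV}. In that setting the first stage is delicate, since no equation holds pointwise. For stationary sets, Wang and Wang \cite{WW} have recently taken another route, through Reifenberg-type estimates and a variational blow-up.

Here all four stages are replaced by one comparison with an explicit barrier.
\medskip

Let $n\geq2$ and $s\in(0,1)$. We write $x=(x',x_n)$ and denote balls of $\R^{n-1}$ by $B'_r$. All sets are measurable. As in \cite{CRS}, we put
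\[
\Ls(A,B):=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+s}},\qquad
\Per_s(E,\Omega):=\Ls(E\cap\Omega,E^c)+\Ls(E\setminus\Omega,\Omega\setminus E),
\]
and $\partial E$ is the set of points $x$ with $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. Thus $\chi_E$ is a.e.\ constant in each connected open set that does not meet $\partial E$.

\begin{definition}\label{def:am}
Let $\Lambda\geq0$ and $\gamma>0$. A set $E$ with $\Per_s(E,B_1)<\infty$ is $(\Lambda,\gamma)$-almost minimal in $B_1$ if
\[
\Per_s(E,B_1)\leq\Per_s(F,B_1)+\Lambda r^{n-s+\gamma}
\qquad\text{whenever } E\Delta F\subseteq B_r(x)\Subset B_1 .
\]
\end{definition}

This property is preserved by orthogonal maps and by passing to $E^c$. If $B_r(z)\subseteq B_1$, then $(E-z)/r$ is $(\Lambda r^\gamma,\gamma)$-almost minimal in $B_1$.

\subsection{Regularity for almost minimal surfaces}
The main result is the following.

\begin{theorem}\label{th:main}
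Let $\alpha\in(0,s)$ with $\alpha\leq\gamma/(n+1)$. There exists $\eta_0>0$, depending only on $n$, $s$, $\Lambda$, $\gamma$ and $\alpha$, with the following property. If $E$ is $(\Lambda,\gamma)$-almost minimal in $B_1$ and
\[
\partial E\cap B_1\subseteq\{|x_n|\leq\eta_0\},
\]
then, in $B_{1/2}$, the set $\partial E$ is either empty or the graph of a function $u\in\cont^{1,\alpha}(B'_{1/2})$. The norm of $u$ is bounded in terms of the same parameters.
\end{theorem}

For $\gamma\in(0,s]$, the choice $\alpha=\gamma/(n+1)$ gives \cite[Theorem 1.7]{DSVV} with $\epsilon_0=\gamma/(n+1)$. It also contains the refinement \cite[Corollary 1.8]{DSVV}, whose exponent is smaller than $\gamma/(n+s+2-2\gamma)<\gamma/(n+1)$. When $\Lambda=0$, we may take $\gamma$ large and recover the range $\alpha<s$ of \cite{CRS}.
\medskip

The idea of the proof is as follows. Suppose that $\partial E$ lies in a slab of small height $a$, and let $h(x')$ be the height of $E$ measured by the length of its vertical slices. We try to cut off the part of $E$ above a smooth graph $\phi$. The gain per unit volume has two sources.
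\begin{itemize}
\item The first is the curvature of the graph, which to first order is a fractional Laplacian $\D\phi$.
\item The second is the interaction with the gap between $E$ and the graph. It is at least $k*(\phi-h)$, where $k$ is a bump of width $\rho$ lying below the interaction kernel.
\end{itemize}
We therefore let $\psi$ be the function for which the two contributions cancel:
\begin{equation}\label{eq:psi}
\D\psi+k*(\psi-h)=0\qquad\text{in }\R^{n-1}.
\end{equation}
Raising $\psi$ by $t$ creates a gain $t\int k\approx t\rho^{-1-s}$, while all the errors are $O(a)$. Hence $\partial E$ lies within $Ca\rho^{1+s}$ of the graph of $\psi$. Inserting this back into \eqref{eq:psi} gives $|\D\psi|\leq Ca$. So $\psi$ is $\cont^{1,s}$ uniformly in $\rho$, and the flatness improves.

Several ingredients are borrowed. The density estimate follows \cite{CRS,CG,DSVV}. The cutting inequality is Cabr\'e's calibration \cite{Cab}, with its remainder kept; see also \cite{CMP}. The interaction with the gap is what drives the Harnack inequality of \cite{CRS}, and is akin to the ``good term'' of \cite{CCV}. Heights of slices appear in \cite{CL,WW}. De Silva and Savin \cite{DS} compare almost minimizers with strict barriers at a definite scale, in a free boundary problem. The point that we have not found in the literature is the barrier \eqref{eq:psi} and its use.

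The proof of Theorem \ref{th:main} occupies Sections \ref{sec:ude}, \ref{sec:flat} and \ref{sec:proof}. The only result it quotes is the interior estimate for the linear fractional Laplacian (Lemma \ref{lem:lin}). The rest of the paper contains complements. The first one is obtained by repeating the argument.

\begin{cor}\label{cor:opt}
Let $\gamma\in(0,s]$, and let $E$ be as in Theorem \ref{th:main} with $\alpha=\gamma/(n+1)$. Then $\partial E\cap B_{1/2}$ is of class $\cont^{1,\alpha'}$ for every $\alpha'<\gamma/2$.
\end{cor}

\begin{rem}
The exponent $\gamma/2$ is the one found by Tamanini \cite{Tam} for the classical perimeter. By Appendix \ref{sec:ex}, it cannot be exceeded if $\Lambda>0$ and $2s-\gamma<n-1$, and in particular if $n\geq3$ or $\gamma=s$. We do not decide whether it is attained.

A footnote to \cite[Theorem 1.7]{DSVV} gives the range $\alpha<s$ for $\gamma=s$. The example shows that this needs more than Definition \ref{def:am}. It does hold for the remainder $\Lambda|E\Delta F|$ of \cite{DVV}, and the present proof covers that case too (Remark \ref{rem:vol}).
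\end{rem}

\subsection{Hausdorff dimension of the singular set}
Let $\Sigma_E$ be the set of points of $\partial E\cap B_1$ near which $\partial E$ is not a $\cont^1$ hypersurface. At all other points of $\partial E\cap B_1$ the tangent cone is a half-space, so the next statement gives \cite[Theorem 1.11]{DSVV}.

\begin{theorem}\label{th:sing}
If $E$ is $(\Lambda,\gamma)$-almost minimal in $B_1$, then $\haus^d(\Sigma_E)=0$ for every $d\geq0$ with $d>n-3$.
\end{theorem}

In Section \ref{sec:sing} we deduce this from Theorem \ref{th:main} and the known bound for exact minimizers \cite{SV}. No monotonicity formula for almost minimizers is needed.

\section{Uniform density estimates}\label{sec:ude}

Testing Definition \ref{def:am} with $F=E\setminus A$ gives
\begin{equation}\label{eq:sub}
\Ls(A,E^c)\leq\Ls(A,E\setminus A)+\Lambda r^{n-s+\gamma}
\qquad\text{if } A\subseteq E\cap B_r(x),\quad B_r(x)\Subset B_1 .
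\end{equation}

\begin{prop}[Density estimate]\label{prop:ude}
There exists $\delta=\delta(n,s)>0$ with the following property. Let $E$ be $(\Lambda,\gamma)$-almost minimal in $B_1$, let $B_R(x)\subseteq B_1$, and let $\Lambda R^\gamma\leq\delta$. If $x$ is a point of density one of $E$, or if $x\in\partial E$, then $|E\cap B_R(x)|\geq\delta R^n$.
\end{prop}

\begin{proof}
Points of $\partial E$ are limits of points of density one, so we may assume that $x$ has density one. For $r\in(R/2,R)$ let $A:=E\cap B_r(x)$. Any ball of volume $2|A|$ contains a volume at least $|A|$ of $A^c$, whence $\Ls(A,A^c)\geq c|A|^{1-s/n}$. By \eqref{eq:sub},
\[
c|E\cap B_{R/2}(x)|^{1-\frac sn}\leq\Ls(A,A^c)\leq2\Ls(A,B_r(x)^c)+\delta R^{n-s}
\leq C\int_A\frac{dy}{(r-|y-x|)^{s}}+\delta R^{n-s}.
\]
The average of the last integral over $r\in(R/2,R)$ is at most $CR^{-s}|E\cap B_R(x)|$. Hence $\mu(R):=R^{-n}|E\cap B_R(x)|$ satisfies
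\[
\mu(R/2)\leq C\big(\mu(R)+\delta\big)^{\frac n{n-s}},\qquad C=C(n,s).
\]
Choose $\delta<|B_1|$ with $C(2\delta)^{n/(n-s)}\leq\delta$. If $\mu(R)\leq\delta$, then by induction $\mu(2^{-j}R)\leq\delta$ for all $j$. This is impossible at a point of density one.
\end{proof}

\section{Improvement of flatness}\label{sec:flat}

Fix $\alpha\in(0,s)$ and put $\beta:=(\alpha+s)/2$. In this section $C$ and $c$ depend only on $n$, $s$ and $\alpha$, while $C_\rho$ and $c_\rho$ may also depend on a parameter $\rho$. We use a notion of flatness that includes the behavior of the set far away.

\begin{definition}\label{def:flat}
For a unit vector $\nu$, let $\Pi_\nu:=\{x\cdot\nu<0\}$. A set $E$ is $a$-flat in direction $\nu$ if
\[
|x\cdot\nu|\leq a\max\{1,|x|\}^{1+\beta}\qquad\text{for a.e. }x\in E\Delta\Pi_\nu .
\]
The same inequality then holds at every point of $\partial E$.
\end{definition}

\begin{prop}[Improvement of flatness]\label{prop:flat}
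There exist $\rho,\epsilon\in(0,1)$, depending only on $n$, $s$ and $\alpha$, with the following property. Let $E$ be $(\Lambda,\gamma)$-almost minimal in $B_1$ and $a$-flat in direction $\nu$, with
\[
0\in\partial E,\qquad 0<a\leq\epsilon,\qquad\Lambda\leq\epsilon a^{n+1}.
\]
Then $E/\rho$ is $\rho^\alpha a$-flat in some direction $\bar\nu$ with $|\bar\nu-\nu|\leq Ca$.
\end{prop}

The proof uses the operator
\[
\D v(x'):=\frac12\int_{\R^{n-1}}\frac{2v(x')-v(x'+z')-v(x'-z')}{|z'|^{n+s}}\,dz',
\]
which is a positive multiple of $(-\Delta)^{\frac{1+s}2}$ in $\R^{n-1}$.

\subsection{Cutting along a graph}

\begin{lemma}\label{lem:cut}
Let $E$ be $(\Lambda,\gamma)$-almost minimal in $B_1$. Let $M:=\|\phi\|_{\cont^2(\R^{n-1})}<\infty$ and $F:=\{x_n\leq\phi(x')\}$. Then, for every $A\subseteq(E\setminus F)\cap B_{3/4}$,
\[
\int_A\big(\D\phi(x')-CM^3\big)\,dx+\Ls(A,F\setminus E)\leq\Ls\big(A,E\setminus(F\cup A)\big)+\frac\Lambda2 .
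\]
\end{lemma}

\begin{proof}
Put $w(x):=x_n-\phi(x')$ and $\sigma(x,y):=\operatorname{sign}(w(y)-w(x))$. For $\tau>0$ let $K_\tau(z):=|z|^{-n-s}\chi_{\{|z'|>\tau\}}$, which is integrable, and let $\Ls^\tau$ be the interaction with kernel $K_\tau$. Pairing $z'$ with $-z'$, where $z=y-x$, we find
\begin{equation}\label{eq:H}
H_\tau(x'):=\int_{\R^n}\sigma(x,y)K_\tau(x-y)\,dy
=\int_{|z'|>\tau}\int_{\phi(x'+z')-\phi(x')}^{\phi(x')-\phi(x'-z')}\frac{dz_n}{|z|^{n+s}}\,dz' .
\end{equation}
The inner interval has length at most $CM\min\{1,|z'|^2\}$. On it $|z_n|\leq M|z'|$, so replacing $|z|^{-n-s}$ by $|z'|^{-n-s}$ changes the integrand by at most $CM^2|z'|^{-n-s}$. Therefore $H_\tau$ converges uniformly, as $\tau\to0$, to a function $H$ with $|H-2\D\phi|\leq CM^3$.

Since $\sigma$ is antisymmetric, $\iint_{A\times A}\sigma K_\tau=0$. Consequently,
\begin{equation}\label{eq:cal}
\Ls^\tau(A,E^c)-\Ls^\tau(A,E\setminus A)
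=\int_AH_\tau+\iint_{A\times E^c}(1-\sigma)K_\tau-\iint_{A\times(E\setminus A)}(1+\sigma)K_\tau .
\end{equation}
We have $|\sigma|\leq1$, and $\sigma=-1$ on $A\times F$. Letting $\tau\to0$, we obtain by monotone convergence
\[
\Ls(A,E\setminus A)+\int_AH+2\Ls(A,F\setminus E)\leq\Ls(A,E^c)+2\Ls\big(A,E\setminus(F\cup A)\big).
\]
We may assume that the last term is finite, and $\Ls(A,E^c)\leq\Per_s(E,B_1)<\infty$. So all the terms are finite, and the claim follows from \eqref{eq:sub}.
\end{proof}

\subsection{The barrier}
Fix an even function $k_1\in\cont^\infty_c(B_1')$, not identically zero, with $0\leq k_1\leq2^{-n-s}$. For $\rho\in(0,1/8]$ put
\[
k(z'):=\rho^{-n-s}k_1(z'/\rho),\qquad \kappa:=\int_{\R^{n-1}}k=c\rho^{-1-s}.
\]
Note that $k$ is supported in $B'_\rho$ and $0\leq k\leq(2\rho)^{-n-s}$. In particular $k(z')\leq|z'|^{-n-s}$.

\begin{lemma}\label{lem:psi}
Let $h$ be a measurable function on $\R^{n-1}$ with $|h|\leq a$, vanishing outside $B_1'$. Then \eqref{eq:psi} has a solution $\psi$, depending linearly on $h$, such that
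\[
\|\psi\|_{L^\infty(\R^{n-1})}\leq a\qquad\text{and}\qquad\|\psi\|_{\cont^2(\R^{n-1})}\leq C_\rho a .
\]
\end{lemma}

\begin{proof}
The operator $v\mapsto\D v+k*v$ has the real and even symbol
\[
m(\xi)=\int_{\R^{n-1}}\frac{1-\cos(\xi\cdot z')}{|z'|^{n+s}}\,dz'+\int_{\R^{n-1}}k(z')\cos(\xi\cdot z')\,dz'\geq\kappa .
\]
Define $\widehat\psi:=\widehat k\,\widehat h/m$. Since $|\widehat h|\leq Ca$ and $\widehat k$ decays rapidly, $\psi$ is a smooth real solution of \eqref{eq:psi}. It tends to zero at infinity and satisfies the $\cont^2$ bound. If $\psi$ is positive somewhere, then at a maximum point
\[
k*h-k*\psi=\D\psi\geq\kappa\psi-k*\psi ,
\]
because $|z'|^{-n-s}\geq k(z')$. Hence $\kappa\max\psi\leq\kappa a$. The same argument applies to $-\psi$.
\end{proof}

We also recall the interior estimate for the fractional Laplacian of order $1+s$.

\begin{lemma}[{\cite[Theorem 1.1(a)]{RS}}]\label{lem:lin}
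For every bounded $v\in\cont^2(\R^{n-1})$,
\[
\|v\|_{\cont^{1,s}(B'_{1/16})}\leq C\big(\|v\|_{L^\infty(\R^{n-1})}+\|\D v\|_{L^\infty(B'_{1/8})}\big).
\]
\end{lemma}

\subsection{Proof of the improvement of flatness (Proposition \ref{prop:flat})}
We may assume that $\nu=e_n$ and, changing $E$ on a null set, that the inequality in Definition \ref{def:flat} holds on all of $E\Delta\Pi_{e_n}$. The number $\rho\in(0,1/8]$ is chosen at the end, and $\epsilon$ is then taken small in terms of $\rho$.

\smallskip
\emph{Step 1: the barrier.} Define
\[
h(x'):=\int_{-a}^a\chi_E(x',x_n)\,dx_n-a\quad\text{if }|x'|<3/4,\qquad h(x'):=0\quad\text{otherwise},
\]
and let $\psi$ be given by Lemma \ref{lem:psi}. Fix a smooth $\zeta:\R^{n-1}\to[0,1]$ that vanishes in $B'_{1/3}$ and equals $1$ outside $B'_{1/2}$. For a constant $C_1=C_1(n,s,\alpha)$ to be chosen in Step 2, put
\[
t:=\frac{C_1a}\kappa=Ca\rho^{1+s},\qquad\phi:=\psi+t+2a\zeta,\qquad F:=\{x_n\leq\phi(x')\},\qquad A:=(E\setminus F)\cap B_1 .
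\]
Then $M:=\|\phi\|_{\cont^2}\leq C_\rho a$. For small $\epsilon$ we thus have $a,t,M\leq\rho/2$ and $M^3\leq a$. Since $|\psi|\leq a$, we have $\phi>-a$ everywhere and $\phi>a$ outside $B'_{1/2}$. As $E\cap B_1\subseteq\{x_n\leq a\}$, it follows that
\[
A\subseteq B'_{1/2}\times(-a,a]\subseteq B_{3/4}.
\]

\emph{Step 2: the set $A$ is small.} We estimate the two interactions in Lemma \ref{lem:cut}. Let $x\in A$.

A point $y\in E\setminus(F\cup A)$ satisfies $|y|\geq1$ and $y_n>\phi(y')$. This forces $y_n>0$: either $|y'|\geq1/2$ and $y_n>a$, or else $|y_n|>1/2$ and $y_n>-a$. By flatness, $0<y_n\leq a|y|^{1+\beta}$. Since $|x-y|\geq|y|/4$, summing over dyadic annuli gives
\[
\int_{E\setminus(F\cup A)}\frac{dy}{|x-y|^{n+s}}\leq Ca\sum_{j\geq0}2^{j(\beta-s)}\leq Ca .
\]

Next, let $|y'-x'|<\rho$. The segment $\{y'\}\times(-a,\phi(y'))$ lies in $F\cap B_1$, within distance $2\rho$ of $x$. Its length is $a+\phi(y')$, and $E$ occupies at most a length $a+h(y')$ of it. Therefore
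\[
\int_{F\setminus E}\frac{dy}{|x-y|^{n+s}}\geq\int_{\R^{n-1}}k(x'-y')\big(\phi(y')-h(y')\big)\,dy' .
\]

Lemma \ref{lem:cut} now yields
\[
\int_A\big(\D\phi+k*(\phi-h)-Ca\big)\,dx\leq\frac\Lambda2 .
\]
By \eqref{eq:psi},
\[
\D\phi+k*(\phi-h)=\kappa t+2a(\D\zeta+k*\zeta)\geq C_1a-Ca .
\]
In the last two displays $C$ depends neither on $\rho$ nor on $C_1$. We fix $C_1$ large and obtain
\begin{equation}\label{eq:A}
a|A|\leq\Lambda .
\end{equation}

\emph{Step 3: $\partial E$ is close to the graph of $\psi$.} We claim that, up to null sets,
\begin{equation}\label{eq:trap}
E\cap B_{1/3}\subseteq\{x_n\leq\psi(x')+2t\}\qquad\text{and}\qquad E^c\cap B_{1/3}\subseteq\{x_n\geq\psi(x')-2t\}.
\end{equation}
If the first inclusion fails, then $E$ has a point $x\in B_{1/3}$ of density one with $x_n>\phi(x')+t$. Since $|\nabla\phi|\leq1$, the ball $B_{t/2}(x)$ lies in $B_1\setminus F$. For $\epsilon\leq\delta$, Proposition \ref{prop:ude} gives $|A|\geq\delta(t/2)^n=c_\rho a^n$. This contradicts \eqref{eq:A} once $\epsilon<c_\rho$.

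The second inclusion is the first one for the set $\{(x',-x_n):x\notin E\}$. That set satisfies the same assumptions, with $h$ and $\psi$ replaced by $-h$ and $-\psi$.

\smallskip
\emph{Step 4: $\psi$ is regular, uniformly in $\rho$.} By \eqref{eq:trap}, $|h-\psi|\leq2t$ a.e.\ in $B'_{1/4}$. Then \eqref{eq:psi} gives $|\D\psi|\leq2\kappa t=2C_1a$ in $B'_{1/8}$. By Lemma \ref{lem:lin},
\[
\|\psi\|_{\cont^{1,s}(B'_{1/16})}\leq Ca .
\]
Also, $|\psi(0)|\leq2t$, by \eqref{eq:trap} and because $0\in\partial E$.

\smallskip
\emph{Step 5: conclusion.} Let $p:=\nabla\psi(0)$ and $\bar\nu:=(-p,1)/\sqrt{1+|p|^2}$. Then $|p|\leq Ca$ and $|\bar\nu-e_n|\leq Ca$. For a.e.\ $x\in E\Delta\Pi_{\bar\nu}$,
\[
|x\cdot\bar\nu|\leq|x_n-p\cdot x'|\leq
\begin{cases}
4t+Ca|x|^{1+s}&\text{if }|x|<1/16,\\
Ca|x|^{1+\beta}&\text{if }|x|\geq1/16 .
\end{cases}
\]
The first line follows from \eqref{eq:trap} and Step 4, and the second from the flatness of $E$ and $|p|\leq Ca$. In both cases $|x\cdot\bar\nu|\leq Ca\max\{\rho,|x|\}^{1+\beta}$. This says that $E/\rho$ is $C\rho^\beta a$-flat in direction $\bar\nu$. Since $\beta>\alpha$, we can choose $\rho$ with $C\rho^\beta\leq\rho^\alpha$. \qed

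\section{H\"older regularity for almost minimal sets}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}
Let $\rho$ and $\epsilon\leq\delta$ be as in Proposition \ref{prop:flat}. Take $a_0\leq\epsilon$ small in terms of $n$, $s$ and $\alpha$, and then $r_0$ and $\eta_0$ such that
\[
(4r_0)^\beta\leq a_0,\qquad\Lambda r_0^\gamma\leq\epsilon a_0^{n+1},\qquad\eta_0:=a_0r_0/2 .
\]
Up to null sets, each of the two caps $B_1\cap\{\pm x_n>\eta_0\}$ lies in $E$ or in $E^c$. If both lie in the same phase, the other phase has measure at most $Ca_0r_0^n<\delta r_0^n$ in every ball $B_{r_0}(z)$ with $z\in B_{3/4}$. Then $\partial E\cap B_{3/4}$ is empty, by Proposition \ref{prop:ude}. So, passing to $E^c$ if necessary, we assume that the lower cap lies in $E$ and the upper one in $E^c$.

Fix $z\in\partial E\cap B_{3/4}$ and put
\[
r_j:=\rho^jr_0,\qquad a_j:=\rho^{j\alpha}a_0,\qquad E_j:=(E-z)/r_j .
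\]
The set $E_0$ is $a_0$-flat in direction $\nu_0:=e_n$. Indeed, for a.e.\ $x\in E_0\Delta\Pi_{e_n}$ we have $|x_n|\leq2\eta_0/r_0=a_0$ if $|x|<1/(4r_0)$, and $|x_n|\leq(4r_0)^\beta|x|^{1+\beta}$ otherwise. Moreover $\Lambda r_j^\gamma\leq\epsilon a_j^{n+1}$ for all $j$, since $(n+1)\alpha\leq\gamma$.

By Proposition \ref{prop:flat} and induction, $E_j$ is $a_j$-flat in a direction $\nu_j$, with $|\nu_{j+1}-\nu_j|\leq Ca_j$. Hence $\nu_j$ converges to some $\nu(z)$, and $|\nu_j-\nu(z)|\leq Ca_j$. Choosing $j$ with $r_{j+1}<|x-z|\leq r_j$, we get
\begin{equation}\label{eq:point}
|(x-z)\cdot\nu(z)|\leq Ca_0r_0^{-\alpha}|x-z|^{1+\alpha}\qquad\text{for all }x\in\partial E\cap B_{r_0}(z).
\end{equation}

Since $|\nu(z)-e_n|\leq Ca_0$, it follows that $|x_n-z_n|\leq Ca_0|x-z|\leq|x-z|/2$ for such $x$. The same bound holds for $x\in\partial E\cap B_1$ with $|x-z|\geq r_0$, because then $|x_n-z_n|\leq2\eta_0=a_0r_0$. Also, every vertical segment joining the two caps meets $\partial E$. Therefore $\partial E\cap B_1\cap\{|x'|<2/3\}$ is the graph of a $1$-Lipschitz function $u$ on $B'_{2/3}$, and $E$ lies below it.

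By \eqref{eq:point}, $u$ is differentiable and
\[
|u(x')-u(z')-\nabla u(z')\cdot(x'-z')|\leq Cr_0^{-\alpha}|x'-z'|^{1+\alpha}\qquad\text{if }|x'-z'|<r_0/2 .
\]
Let $d:=|y'-z'|<r_0/4$, with $B'_d(z')\subseteq B'_{2/3}$. The first-order Taylor polynomials of $u$ at $y'$ and $z'$ differ by at most $Cr_0^{-\alpha}d^{1+\alpha}$ on $B'_d(z')$. Hence $|\nabla u(y')-\nabla u(z')|\leq Cr_0^{-\alpha}d^\alpha$. So $u\in\cont^{1,\alpha}_{\rm loc}(B'_{2/3})$, with the required bound in $B'_{1/2}$. \qed

\begin{rem}\label{rem:vol}
Suppose that the remainder in Definition \ref{def:am} is replaced by $\Lambda|E\Delta F|$. Then \eqref{eq:A} becomes $a|A|\leq\Lambda|A|$. So $A$ is null, and \eqref{eq:trap} holds, as soon as $\Lambda<a$. Since $\Lambda$ now rescales to $\Lambda r^s$, the iteration works for every $\alpha<s$.
\end{rem}

\subsection{Proof of Corollary \ref{cor:opt}}
Assume that $u\in\cont^{1,\theta}_{\rm loc}(B'_{2/3})$ for some $\theta\in(0,\gamma/2)$. We show that $u\in\cont^{1,\alpha}_{\rm loc}(B'_{2/3})$, where now
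\[
\alpha:=\frac{\gamma+(n-1)\theta}{n+1}\in\Big(\theta,\frac\gamma2\Big).
\]
This suffices, since the iterates of $\theta\mapsto\alpha$ starting from $\gamma/(n+1)$ converge to $\gamma/2$.

Suppose that, in Proposition \ref{prop:flat}, $E$ coincides in $B_1$ with the subgraph in direction $\nu$ of an $\ell$-Lipschitz function $v$, where $\ell\geq a$. Then, after decreasing $\epsilon$, the assumption on $\Lambda$ can be replaced by
\begin{equation}\label{eq:ell}
\Lambda\ell^{n-1}\leq\epsilon a^{n+1}.
\end{equation}
Indeed, that assumption is used only in Step 3. There $v-\phi$ is $C_\rho\ell$-Lipschitz and exceeds $t$ at a point of $B'_{1/3}$. So it exceeds $t/2$ on a ball of radius $c_\rho a/\ell\leq1/8$. Thus $|A|\geq c_\rho a^n\ell^{1-n}$, which contradicts \eqref{eq:A} and \eqref{eq:ell}.

Let $z$ range over a compact part of the graph of $u$, and let $\nu(z)$ be the outer normal. There are $R$ and $N$, independent of $z$, such that $E$ coincides in $B_R(z)$ with the subgraph in direction $\nu(z)$ of a function with $\cont^{1,\theta}$ norm at most $N$. Take $a_0$ small, and then $r_0\leq R/2$ such that
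\[
Nr_0^\theta\leq a_0,\qquad(r_0/R)^\beta\leq a_0,\qquad\Lambda r_0^\gamma\leq\epsilon a_0^{n+1}.
\]
Define $r_j$, $a_j$ and $E_j$ as in Section \ref{sec:proof}. As there, $E_0$ is $a_0$-flat in direction $\nu_0:=\nu(z)$.

Suppose that $E_j$ is $a_j$-flat in direction $\nu_j$. Comparing the two half-spaces in $B_1$, we find $|\nu_j-\nu(z)|\leq C(a_j+Nr_j^\theta)\leq Ca_0\rho^{j\theta}$. The normals to $\partial E_j$ in $B_2$ are also within $Ca_0\rho^{j\theta}$ of $\nu(z)$. Hence, for small $a_0$, the set $E_j$ is in $B_1$ a subgraph in direction $\nu_j$ with Lipschitz constant at most $\ell_j:=\rho^{j\theta}\geq a_j$. By the choice of $\alpha$, we have $\Lambda r_j^\gamma\ell_j^{n-1}\leq\epsilon a_j^{n+1}$, which is \eqref{eq:ell} for $E_j$.

The iteration therefore continues for all $j$ and gives \eqref{eq:point} with the new exponent. We conclude as in Section \ref{sec:proof}. \qed

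\section{Hausdorff dimension of the singular set (Theorem \ref{th:sing})}\label{sec:sing}

We follow Federer's blow-up argument. We use the fact that $\haus^d(\Sigma_G)=0$ for $d>n-3$ if $G$ minimizes $\Per_s$ in every ball \cite[Corollary 2]{SV}.

Suppose that $\haus^d(\Sigma_E)>0$. The Hausdorff content $\haus^d_\infty$ of a set has positive upper density at $\haus^d$-almost all of its points \cite[Chapter 11]{Giu}. So there are $z\in\Sigma_E$ and $r_j\to0$ such that the sets $E_j:=(E-z)/r_j$ satisfy $\haus^d_\infty(\Sigma_{E_j}\cap\overline{B_1})\geq c>0$.

By \eqref{eq:sub} with $A=E_j\cap B_R$, the functions $\chi_{E_j}$ are bounded in $W^{s,1}(B_R)$ for every $R$. Along a subsequence they converge, in $L^1_{\rm loc}$ and a.e., to some $\chi_G$. If $F=G$ outside $B_R$, comparing $E_j$ with $(F\cap B_R)\cup(E_j\setminus B_R)$ gives
\[
\Per_s(E_j,B_R)\leq\Per_s(F,B_R)+\Ls\big(B_R,(E_j\Delta G)\setminus B_R\big)+\Lambda r_j^\gamma R^{n-s+\gamma}.
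\]
By Fatou's lemma and dominated convergence, $G$ minimizes $\Per_s$ in every ball.

By Proposition \ref{prop:ude}, applied to $E_j$ and $E_j^c$, every limit of points of $\partial E_j$ lies in $\partial G$. Let $x\in\partial G\setminus\Sigma_G$, and let $\eta_0$ be given by Theorem \ref{th:main} with $\Lambda=1$ and any admissible $\alpha$. For small $r$, the set $\partial G\cap\overline{B_r(x)}$ lies at distance less than $\eta_0r$ from the tangent plane at $x$. The same then holds for $\partial E_j$ when $j$ is large, and so $\Sigma_{E_j}\cap B_{r/2}(x)$ is empty.

Thus every limit of points of $\Sigma_{E_j}$ lies in $\Sigma_G$. It follows that every open cover of $\Sigma_G\cap\overline{B_1}$ also covers $\Sigma_{E_j}\cap\overline{B_1}$ for large $j$. Hence $\haus^d_\infty(\Sigma_G)\geq c$, a contradiction. \qed

\appendix

\section{Optimality of the exponent $\gamma/2$}\label{sec:ex}

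\begin{prop}\label{prop:ex}
Let $\gamma\in(0,s]$ with $2s-\gamma<n-1$. Then $E:=\{x_n<|x'|^{1+\gamma/2}\}$ is $(\Lambda,\gamma)$-almost minimal in $B_1$ for some $\Lambda$.
\end{prop}

As $r\to0$, the dilations $E/r$ become arbitrarily flat and have arbitrarily small $\Lambda$. Their boundaries are not $\cont^{1,\alpha}$ for any $\alpha>\gamma/2$.

\begin{proof}
Let $\phi(x'):=|x'|^{1+\gamma/2}$ and $A\subseteq E\cap B_r(z)$, with $B_r(z)\Subset B_1$. The identities \eqref{eq:H} and \eqref{eq:cal} remain valid, with the same notation. Since $\gamma/2<s$, scaling gives
\[
|H_\tau(x')|\leq\int_{\R^{n-1}}\frac{|2\phi(x')-\phi(x'+y')-\phi(x'-y')|}{|y'|^{n+s}}\,dy'=C|x'|^{\frac\gamma2-s}=:b(x').
\]
Now $\sigma=1$ on $A\times E^c$. For $x\in A$, consider the points $y$ with
\[
2r<|y'-x'|<3r\qquad\text{and}\qquad0<w(y)-w(x)<\min\{|w(x)|,r\}.
\]
They lie in $E\setminus A$ and satisfy $\sigma(x,y)=1$ and $|x-y|\leq Cr$. Hence, for $\tau<r$, \eqref{eq:cal} gives
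\[
\Ls^\tau(A,E^c)-\Ls^\tau(A,E\setminus A)\leq\int_{B_r(z)}\Big(b(x')-cr^{-1-s}\min\{|w(x)|,r\}\Big)_+dx .
\]
For fixed $x'$, the integral in $x_n$ is at most $Cr^{1+s}b^2$. Indeed, if $b\leq cr^{-s}$ the integrand vanishes unless $|w|\leq br^{1+s}/c$, and otherwise $2rb\leq Cr^{1+s}b^2$. Since $2s-\gamma<n-1$, the right-hand side is therefore at most $Cr^{n-s+\gamma}$.

Letting $\tau\to0$, we obtain \eqref{eq:sub}. The same argument with $-\phi$ gives \eqref{eq:sub} for $E^c$. So, if $E\Delta F\subseteq B_r(z)$, both $\Per_s(E\cap F,B_1)$ and $\Per_s(E\cup F,B_1)$ are at least $\Per_s(E,B_1)-Cr^{n-s+\gamma}$. By submodularity, their sum is at most $\Per_s(E,B_1)+\Per_s(F,B_1)$, and the claim follows.
\end{proof}

\end{document}
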